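\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tail}{\mathrm{Tail}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\sc Local boundedness and two-sided pointwise estimates for a doubly nonlinear nonlocal parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound sign-changing weak subsolutions of the nonlocal Trudinger equation, with a measurable kernel and a measure on the right-hand side, by the time integral of the tail and an explicit nonlinear potential. Nonnegative supersolutions satisfy the reverse inequality at the same point and with the same radius. This gives a necessary and sufficient condition for local boundedness. The estimates hold when $(p-1)(n+sp)>n$, in particular for all $p\ge2$. For every other exponent we show that no functional of the measure satisfies both of them.

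\medskip\noindent Key words: Doubly nonlinear parabolic equation, fractional $p$-Laplacian, local boundedness, potential estimates.

\medskip\noindent\textit{2020 Mathematics Subject Classification:} 35K92, 35B45, 35R11, 31C45.
\end{abstract}

\section{Introduction}
This paper concerns the size of weak subsolutions and supersolutions of the doubly nonlinear nonlocal equation
\begin{equation}\label{eq}
\partial_t(|u|^{p-2}u)+\cL u=\mu\quad\text{in }\Omega\times I,\qquad p>1.
\end{equation}
Here $\Omega\subset\R^n$ is open, $I$ is a bounded open interval, $\mu$ is a nonnegative measure and
\[
\cL u(x,t)=\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy .
\]
The kernel is only assumed to be measurable, symmetric in $x$ and $y$, and such that
\begin{equation}\label{kernel}
\Lambda^{-1}|x-y|^{-n-sp}\le K(x,y,t)\le\Lambda|x-y|^{-n-sp},\qquad 0<s<1\le\Lambda .
\end{equation}

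For $\mu=0$ this is the nonlocal version of Trudinger's equation, see \cite{Tr,KK}. Its regularity theory was begun by Banerjee, Garain and Kinnunen \cite{BGK}. Their main result is an estimate for positive, globally bounded subsolutions with $p>2$, which for $sp<n$ reads
\begin{equation}\label{bgk}
\sup_{U^-(r/2)}u\le C\delta^{-\frac{(p-1)(n+sp)}{sp^2}}\Big(\fint_{U^-(r)}u^p\,dx\,dt\Big)^{1/p}+\delta\,\Tail_\infty(u),\qquad 0<\delta<1.
\end{equation}
The sets $U^-(r)$ are backward cylinders, and the tail involves a supremum in time.

We replace \eqref{bgk} by an estimate which admits a measure and which can be reversed. Suppose that
\begin{equation}\label{range}
(p-1)(n+sp)>n .
\end{equation}
We construct a potential $\bP^\mu$, depending only on $n,p,s$ and $\mu$, such that nonnegative solutions satisfy
\begin{equation}\label{twosided}
u(z_0)^{p-1}\approx\bP^\mu(z_0,r)+\int_{t_0-r^{sp}}^{t_0}\int_{\R^n}\frac{u_+(y,t)^{p-1}}{(r+|y-x_0|)^{n+sp}}\,dy\,dt
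\end{equation}
at every point $z_0=(x_0,t_0)$. The upper bound holds for subsolutions of any sign (Theorem \ref{upper}). It contains \eqref{bgk} and gives the optimal power of $\delta$ for a whole scale of tails (Corollary \ref{delta}). The lower bound holds for nonnegative supersolutions (Theorem \ref{lower}). Condition \eqref{range} is necessary for such a pair of estimates, whatever potential is used (Theorem \ref{failure}).

In the elliptic case, Kilpel\"ainen and Mal\'y \cite{KM} estimated solutions of $p$-Laplace type equations from above and below by Wolff potentials. For the fractional $p$-Laplacian, local boundedness with a tail is due to Di Castro, Kuusi and Palatucci \cite{DKP}, and Wolff potential estimates to Kuusi, Mingione and Sire \cite{KMS}.

For linear nonlocal parabolic equations, Kassmann and Weidner \cite{KW} showed that an integrable tail suffices for local boundedness. Potential estimates for equations of linear growth are found in \cite{NNSW,DKLN}. Local boundedness for the parabolic fractional $p$-Laplace equation was proved by Str\"omqvist \cite{St}, and with a time-integrated tail by Kumagai, Wang and Zhang \cite{KWZ}. V\'azquez \cite{Va} found that the fundamental solution of that equation changes its rate of decay at the borderline of \eqref{range}. For local degenerate equations, upper bounds by parabolic potentials were obtained by Liskevich, Skrypnik and Sobol \cite{LSS} and by Sturm \cite{Stu}.

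The closest results concern \eqref{eq} with $\mu=0$. Ciani and Nakamura \cite[Theorem 1.1]{CN} proved local boundedness of sign-changing subsolutions with a time-integrated tail. Cassanello, De Filippis and Stanko \cite[Theorem 1.2]{CDS} proved the case $\mu=0$ of \eqref{twosided} for continuous, globally nonnegative solutions. Both results hold for all $p>1$, so the threshold \eqref{range} is not visible when $\mu=0$. We do not claim that case of \eqref{twosided} as new. Our contribution is the potential, the two estimates for a general measure, and their exact range of validity.

The difficulty is that constants cannot be added to solutions. A perturbation of relative size $h\le1$ of a positive level spreads in time $\tau$ over the distance $(\tau h^{p-2})^{1/sp}$. Thus different parts of $\mu$ spread over different distances, and all of them act on $z_0$ through the kernel. We combine an iteration of levels in the spirit of \cite{KM,LSS} with a covering of each time strip by intrinsic cylinders of varying radii.

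Section 2 contains the definitions and the main results, and Section 3 the energy estimates. The upper bound is proved in Section 4, the lower bound in Section 5 and the necessity of \eqref{range} in Section 6. The elementary properties of the potential are proved in the appendix.

\section{Preliminaries and main results}
We write $\sigma=sp$, $\beta(a)=|a|^{p-2}a$, $B_r=B_r(0)$ and $U^-(z_0,r)=B_r(x_0)\times(t_0-r^\sigma,t_0)$. Constants depend only on $n,p,s,\Lambda$ unless we say otherwise, and $\approx$ means comparability up to such constants.

Let $B$ be a ball with radius in $[\frac12,2]$, and let $0<\theta\le1$ and $\theta\sigma<n$. The Sobolev embedding of $W^{\theta s,p}(B)$, see \cite[Theorem 6.7]{DPV}, gives
\begin{equation}\label{GN}
\|f\|_{L^{p/(1-\theta\sigma/n)}(B)}\le C(\theta)\|f\|_{W^{\theta s,p}(B)}\le C(\theta)\|f\|_{W^{s,p}(B)}^\theta\|f\|_{L^p(B)}^{1-\theta}.
\end{equation}
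For the second inequality, split the seminorm at $|x-y|=\varepsilon$ and optimize in $\varepsilon$. With $\chi=\min\{\sigma/n,1/2\}$, H\"older's inequality now yields
\begin{equation}\label{Sob}
\int_B|f|^p|g|^\chi\,dx\le C\|f\|^p_{W^{s,p}(B)}\Big(\int_B|g|\,dx\Big)^\chi .
\end{equation}
The form associated with $\cL$ at time $t$ is
\[
\cE(u,\varphi)=\frac12\int_{\R^n}\int_{\R^n}\beta(u(x,t)-u(y,t))(\varphi(x,t)-\varphi(y,t))K(x,y,t)\,dx\,dy .
\]

\begin{Definition}
Assume that $\mu(\Omega'\times I)<\infty$ and $u\in L^p(I;W^{s,p}(\Omega'))$ for every open $\Omega'\Subset\Omega$, and that $|u|^{p-1}(1+|x|)^{-n-\sigma}\in L^1(\R^n\times I)$. We call $u$ a weak subsolution of \eqref{eq} if
\[
-\int_I\int_\Omega\beta(u)\partial_t\varphi\,dx\,dt+\int_I\cE(u,\varphi)\,dt\le\int\varphi\,d\mu
\]
for all nonnegative $\varphi\in C_0^\infty(\Omega\times I)$. A weak supersolution satisfies the opposite inequality, and a weak solution satisfies both.
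\end{Definition}

No boundedness or continuity in time is required. Point values are approximate upper limits from the past:
\[
u(z_0)=\inf\Big\{k:\ \lim_{r\to0}\frac{|\{u>k\}\cap U^-(z_0,r)|}{|U^-(z_0,r)|}=0\Big\}.
\]
By the Lebesgue differentiation theorem, this changes $u$ only on a null set. We denote the double integral in \eqref{twosided} by $\bT(u;z_0,r)$.

We now define the potential. For $\tau,h>0$ let
\[
\rho_\tau(h)=\big(\tau\min\{h,1\}^{p-2}\big)^{1/\sigma}.
\]
We write $\rho(h)$ when $\tau$ is fixed. A pair $(y,h)$ is \emph{heavy} for a finite measure $\nu$ on $\R^n$ if
\[
\nu(B_{\rho(h)}(y))>h\rho(h)^n .
\]
Let $E_h(\nu)$ be the set of all $y$ for which $(y,h)$ is heavy, and put
\[
N_\tau(\nu)=\int_0^\infty\int_{E_h(\nu)}\frac{\rho_\tau(h)^\sigma}{(\rho_\tau(h)+|y|)^{n+\sigma}}\,dy\,dh .
\]

\begin{Definition}
Given $z_0$ and $r$, let $\mu_\tau(E)=\mu\big((x_0+E\cap B_r)\times(t_0-\tau,t_0-\tau/2)\big)$ for $E\subset\R^n$. We set
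\[
\bP^\mu(z_0,r)=\inf\Big\{\lambda>0:\ \int_0^{r^\sigma}N_\tau\Big(\frac{\mu_\tau}{\lambda}\Big)\frac{d\tau}{\tau}\le1\Big\}.
\]
\end{Definition}

The potential is nondecreasing in $\mu$ and in $r$, and homogeneous of degree one in $\mu$. It is invariant under the scaling $(x,t)\mapsto(rx,r^\sigma t)$ of \eqref{eq}.

\begin{Remark}
For $p=2$ we have $N_\tau(\nu)\approx\int\tau(\tau^{1/\sigma}+|y|)^{-n-\sigma}d\nu(y)$, so $\bP^\mu$ is a truncated potential for the fractional heat kernel. If $\mu\le f(t)\,dx\,dt$, then $\bP^\mu(z_0,r)\le C\int_{t_0-r^\sigma}^{t_0}f\,dt$. If $p>2$ and $\mu=\sum_{j=1}^J4^{-jn/\sigma}\delta_{(0,-4^{-j})}$, then
\[
\bP^\mu(0,1)\approx J^{1+\frac{n(p-2)}\sigma},\qquad\Big(\int_0^1\Big(\frac{\mu(U^-(0,r))}{r^n}\Big)^{\frac1{p-1}}\frac{dr}r\Big)^{p-1}\approx J^{p-1}.
\]
For $\sigma<n$ the Wolff potential over standard cylinders therefore does not control $\bP^\mu$.
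\end{Remark}

Except in Theorem \ref{failure} and Section 6 we assume \eqref{range}. It says that
\[
\gamma=\min\Big\{1,\ 1+\frac{(p-2)(n+\sigma)}\sigma\Big\}>0 .
\]
Directly from the definition of $\rho$,
\begin{equation}\label{mono}
h'(\rho(h')+a)^{n+\sigma}\ge(h'/h)^\gamma\,h\,(\rho(h)+a)^{n+\sigma}\qquad\text{for }0<h\le h',\ a\ge0 .
\end{equation}
Also, $\rho(h')$ lies between $\rho(h)$ and $\tau^{1/\sigma}$ for $h\le h'$, and comparable values of $h$ give comparable radii. We attach to a pair the weight
\[
\fm(y,h)=h\Big(\frac{\rho(h)}{\rho(h)+|y|}\Big)^{n+\sigma}.
\]
The next lemma is proved in the appendix.

\begin{Lemma}\label{N}
Let $\nu$ be a finite measure with bounded support, and let $\gamma_1=\gamma/(1+n(p-2)_+/\sigma)$.
\begin{itemize}
\item[(a)] If $D^{-1}\le\tau'/\tau\le D$, then $N_\tau(\nu/L)\le C(D)L^{-\gamma_1}N_{\tau'}(\nu)$ for all $L\ge C(D)$.
\item[(b)] If the pairs $(y_j,h_j)$ are heavy and the balls $B_{c\rho(h_j)}(y_j)$ are disjoint for some $c>0$, then $\sum_j\fm(y_j,h_j)\le C(c)N_\tau(\nu)$.
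\item[(c)] For every $d>0$ there are finitely many heavy pairs $(y_j,h_j)$ with $h_j>d$ such that the balls $B_{2\rho(h_j)}(y_j)$ are disjoint and $N_\tau(\nu)\le Cd+C\sum_j\fm(y_j,h_j)$.
\end{itemize}
\end{Lemma}

\subsection*{Statement of the main results}
We always assume that $(t_0-r^\sigma,t_0)\subset I$. We begin with the estimate for subsolutions.

\begin{Theorem}\label{upper}
Let $(p-1)(n+sp)>n$. There is $C=C(n,p,s,\Lambda)$ such that every weak subsolution of \eqref{eq} satisfies
\[
u_+(z_0)^{p-1}\le C\big(\bP^\mu(z_0,r)+\bT(u;z_0,r)\big)\qquad\text{whenever }B_r(x_0)\Subset\Omega .
\]
\end{Theorem}

For $1<m\le\infty$ let $m'$ be the conjugate exponent and put, with a supremum if $m=\infty$,
\[
\Tail_m(u;z_0,r)^{p-1}=\Big(\fint_{t_0-r^\sigma}^{t_0}\Big(r^\sigma\int_{\R^n\setminus B_r(x_0)}\frac{u_+^{p-1}}{|y-x_0|^{n+\sigma}}\,dy\Big)^mdt\Big)^{1/m}.
\]

\begin{Corollary}\label{delta}
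In the setting of Theorem \ref{upper}, let $q\ge p-1$, $1<m\le\infty$, $0<\delta<1$ and $r'=\min\{\frac14,(1-2^{-\sigma})^{1/\sigma}\}r$. Then, with $C=C(n,p,s,\Lambda,q,m)$,
\begin{align*}
\esssup_{U^-(z_0,r/2)}u\le{}&C\delta^{-\frac{(p-1)(n+\sigma)m'}{\sigma q}}\Big(\fint_{U^-(z_0,r)}u_+^q\,dx\,dt\Big)^{1/q}+\delta\,\Tail_m(u;z_0,r)\\
&+C\sup_{z\in U^-(z_0,r/2)}\bP^\mu(z,r')^{\frac1{p-1}} .
\end{align*}
The power of $\delta$ is optimal, already for $\mu=0$.
\end{Corollary}

The choice $\mu=0$, $q=p$, $m=\infty$ gives \eqref{bgk}, and shows that the power in \eqref{bgk} is also the right one for $sp\ge n$. The second result says that Theorem \ref{upper} loses only a constant factor for every nonnegative solution.

\begin{Theorem}\label{lower}
Let $(p-1)(n+sp)>n$. There are $C,R\ge1$, depending only on $n,p,s,\Lambda$, such that every weak supersolution of \eqref{eq} with $u\ge0$ in $\R^n\times(t_0-r^\sigma,t_0)$ satisfies
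\[
\bP^\mu(z_0,r)+\bT(u;z_0,r)\le Cu(z_0)^{p-1}\qquad\text{whenever }B_{Rr}(x_0)\Subset\Omega .
\]
\end{Theorem}

Since $\bT(u;\cdot,r)$ is locally bounded, the two theorems give a criterion.

\begin{Corollary}
Let $(p-1)(n+sp)>n$. A weak solution of \eqref{eq} with $u\ge0$ in $\R^n\times I$ is bounded near $z_0\in\Omega\times I$ if and only if $\bP^\mu(\cdot,r)$ is bounded near $z_0$ for some $r>0$.
\end{Corollary}

The last result shows that the range of exponents is exact.

\begin{Theorem}\label{failure}
Let $(p-1)(n+sp)\le n$ and $K=|x-y|^{-n-sp}$. For every $M>0$ there are a measure $\mu\ge0$ with bounded density, a weak subsolution $u_1$ and a weak supersolution $u_2$ of \eqref{eq} in $\R^n\times(-1,0)$, both positive, bounded and Lipschitz, such that
\[
\bT(u_1;0,1)\le1,\qquad u_2(0,0)\le1,\qquad u_1(0,0)\ge M .
\]
Hence Theorems \ref{upper} and \ref{lower} cannot both hold with any functional of $\mu$ in place of $\bP^\mu$.
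\end{Theorem}

\section{Energy estimates}
We first justify our test functions. The convexity argument is that of Alt and Luckhaus \cite{AL}.

\begin{Lemma}\label{test}
Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega\times I$.
\begin{itemize}
\item[(a)] Let $g\ge0$ be bounded and Lipschitz, and let $G(a)=\int_0^ag\,d\beta$. The quantity
\[
-\iint G(u)\partial_t\varphi\,dx\,dt+\int\cE(u,g(u)\varphi)\,dt
\]
is at most $\sup g\int\varphi\,d\mu$ if $u$ is a subsolution and $g$ is nondecreasing. It is at least $\inf g\int\varphi\,d\mu$ if $u$ is a supersolution and $g$ is nonincreasing.
\item[(b)] Let $u$ be a supersolution with $u\ge0$ in $\Omega\times I$, let $\lambda(t)$ be nondecreasing and absolutely continuous, and let $\Gamma(a,\lambda)=\int_a^\infty(\lambda-z)_+\,d\beta(z)$. Then
\[
-\iint\Gamma(u,\lambda)\partial_t\varphi\,dx\,dt-\int\cE(u,(\lambda-u)_+\varphi)\,dt\le\iint\lambda'(\beta(\lambda)-\beta(u))_+\varphi\,dx\,dt .
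\]
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\xi=g(u)\varphi$ in (a) and $\xi=(\lambda-u)_+\varphi$ in (b). We test with mollifications of $\fint_t^{t+h}\xi(x,t')\,dt'$, remove the mollification, and then let $h\to0$. These functions are uniformly bounded and converge in $L^p(I;W^{s,p}(\R^n))$, so the term with $\cE$ converges. In (a) they lie between $\inf g$ and $\sup g$ times the same regularizations of $\varphi$, which converge uniformly. This handles $\mu$. In (b) the term with $\mu$ is dropped.

For fixed $h$ the time term is $\iint\xi\,D_h\beta(u)$, where $D_hf(t)=(f(t)-f(t-h))/h$. In (a) we have $g(u)D_h\beta(u)\ge D_hG(u)$ for nondecreasing $g$, and the opposite inequality for nonincreasing $g$. In (b) the same reasoning gives
\[
(\lambda-u)_+D_h\beta(u)\le-D_h[\Gamma(u,\lambda)]+\big(\beta(\lambda(t))-\beta(u(t-h))\big)_+D_h\lambda .
\]
We move $D_h$ from $G$ and $\Gamma$ onto $\varphi$ and let $h\to0$.
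\end{proof}

The remaining estimates are stated in rescaled variables. Let $k(h)=h$ for $h\le1$ and $k(h)=h^{1/(p-1)}$ for $h\ge1$, so that
\begin{equation}\label{intrinsic}
\tau k(h)^{p-1}=h\rho_\tau(h)^\sigma .
\end{equation}
Fix $(x_1,t_1)$, numbers $\tau,h>0$, and a level $\ell$ with $0\le\ell\le2$ and $\ell+k(h)\ge\frac12$. With $\rho=\rho_\tau(h)$ and $k=k(h)$ put
\begin{equation}\label{rescale}
v(x,t)=\frac{u(x_1+\rho x,t_1+\tau t)-\ell}{k},\qquad b(v)=\frac{\beta(\ell+kv)-\beta(\ell)}h .
\end{equation}
If $u$ is a subsolution or supersolution of \eqref{eq}, then $v$ is one of
\begin{equation}\label{veq}
\partial_tb(v)+\cL v=\tilde\mu .
\end{equation}
The new kernel satisfies \eqref{kernel}, and $\tilde\mu$ is the pull-back of $\mu$ divided by $h\rho^n$. Lemma \ref{test} carries over with $b$ in place of $\beta$. By \eqref{intrinsic},
\begin{equation}\label{fluxscale}
\int_0^T\!\!\int_{\R^n}\frac{v_\pm^{p-1}}{(1+|y|)^{n+\sigma}}\,dy\,dt=\frac1h\int_{t_1}^{t_1+T\tau}\!\!\int_{\R^n}\frac{(u-\ell)_\pm^{p-1}}{(\rho+|y-x_1|)^{n+\sigma}}\,dy\,dt .
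\end{equation}
For $v>0$ we have $b'(v)=c_*(a_*+(1-a_*)v)^{p-2}$ with $a_*=\ell/(\ell+k)$ and $c_*\approx1$. In particular $b'(v)$ lies between $c_*$ and $c_*v^{p-2}$. Let $p_-=\min\{1,p-1\}$ and $p_+=\max\{1,p-1\}$. Then, uniformly in the parameters,
\begin{gather}
c(1+v)^{p_-}\le1+b(v)\le C(1+v)^{p_+},\qquad v\ge0,\label{b1}\\
c(w-v)^{p_+}\le b(w)-b(v)\le C\min\{(w-v)^{p_-},\,b'(w)(w-v)\},\qquad0\le v<w\le1.\label{b2}
\end{gather}
Below, an equation in a ball is understood to hold in a neighbourhood of its closure.

\begin{Lemma}\label{energy}
There is $\vartheta=\vartheta(n,p,s)>0$ such that the following holds for $\frac12\le T\le1$ and $M\ge1$.
\begin{itemize}
\item[(i)] If $v$ is a subsolution of \eqref{veq} in $B_1\times(0,T)$ and
\[
\tilde\mu(B_1\times(0,T))+\int_0^T\!\!\int_{\R^n}\frac{v_+^{p-1}}{(1+|y|)^{n+\sigma}}\,dy\,dt\le M,
\]
then $\int_{T/3}^T\int_{B_{1/2}}v_+^{p-1+\vartheta}\,dx\,dt\le C(M)$.
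\item[(ii)] If $v$ is a supersolution of \eqref{veq} in $B_2\times(0,T)$, $v\ge0$ there, and
\[
\int_0^T\!\!\int_{B_2}v^{p-1}\,dx\,dt+\int_0^T\!\!\int_{\R^n}\frac{v_-^{p-1}}{(1+|y|)^{n+\sigma}}\,dy\,dt\le M,
\]
then $\tilde\mu(B_1\times(0,2T/3))\le C(M)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Constants may depend on $M$. Upper signs refer to (i) and lower signs to (ii). Let $\vartheta=\chi p_-/2$, let $0<\alpha\le\min\{\vartheta,1/(p-1)\}$ be small, and put
\[
W=1+v_+,\qquad g=1\mp W^{-\alpha},\qquad e=p-1-\alpha,\qquad q=(1+\alpha)(p-1)\le p .
\]
For $1\le a<2$ let $Q_a=B^a\times I_a$. In (i), $B^a=B_{a/2}$ and $I_a$ is the final subinterval of $(0,T)$ of length $(a+1)T/3$. In (ii), $B^a=B_a$ and $I_a$ is the initial subinterval of that length. In both cases $\iint_{Q_a}W^{p-1}\le C$. Define
\[
X(a)=1+\esssup_{I_a}\int_{B^a}b(v_+)\,dx+\int_{I_a}\|W^{e/p}\|^p_{W^{s,p}(B^a)}\,dt .
\]
For $a<a'<2$ take standard cutoffs $\psi(x)$ and $\zeta(t)$, equal to one on $B^a$ and $I_a$ and vanishing outside $B^{(a+a')/2}$ and $I_{a'}$. We use Lemma \ref{test}(a) with $\varphi=\psi^p\zeta$, multiplied by approximations of $1_{(0,t)}$ in (i) and of $1_{(t,T)}$ in (ii). Note that $G\ge0$ and $cb(v_+)-C\le G(v)\le2b(v_+)$.

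\textbf{Estimate of the nonlocal term:} Subscripts denote values at $x$ and $y$. Let $x,y\in B^{a'}$, $v_x\ge v_y\ge0$ and $\bar\psi=\max\{\psi_x,\psi_y\}$. Then
\[
\pm(g_x\psi_x^p-g_y\psi_y^p)\ge(W_y^{-\alpha}-W_x^{-\alpha})\bar\psi^p-2p\bar\psi^{p-1}|\psi_x-\psi_y| .
\]
We have $W_y^{-\alpha}-W_x^{-\alpha}\ge\alpha(W_x-W_y)W_x^{-1-\alpha}$. H\"older's inequality for $\int_{W_y}^{W_x}z^{-(1+\alpha)/p}dz$ gives $(W_x-W_y)^{p-1}(W_y^{-\alpha}-W_x^{-\alpha})\ge c|W_x^{e/p}-W_y^{e/p}|^p$. Hence, by Young's inequality,
\[
\pm\beta(v_x-v_y)(g_x\psi_x^p-g_y\psi_y^p)\ge c\bar\psi^p|W_x^{e/p}-W_y^{e/p}|^p-CW_x^q|\psi_x-\psi_y|^p .
\]
In (i) this remains true when $v_y<0$, because $g=0$ where $v\le0$. For $x\in\operatorname{supp}\psi$ and $y\notin B^{a'}$, the product $\pm\beta(v_x-v_y)g_x$ is at least $-(v_y)_+^{p-1}$ in (i), and at least $-C(v_x^{p-1}+(v_y)_-^{p-1})$ in (ii). Altogether,
\begin{equation}\label{X}
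X(a)\le\frac C{(a'-a)^{n+p}}\Big(1+\iint_{Q_{a'}}\big(W^q+b(v_+)\big)\,dx\,dt\Big)<\infty .
\end{equation}
In (ii) the same expression also bounds $\tilde\mu(Q_a)$.

\textbf{Estimate of the right-hand side:} By \eqref{Sob} and \eqref{b1},
\begin{equation}\label{higher}
\iint_{Q_a}W^{p-1+\vartheta}\le\iint_{Q_a}W^{e+\chi p_-}\le CX(a)^{1+\chi}.
\end{equation}
Interpolation with $\iint W^{p-1}\le C$ gives $\iint_{Q_a}W^q\le CX(a)^{(1+\chi)\alpha(p-1)/\vartheta}$. If $p\ge2$, then $\iint_{Q_a}b(v_+)\le C$. If $p<2$, put $\theta=(1-e)n/\sigma$. For small $\alpha$,
\[
1-e+\theta=1-\gamma+\alpha(n+\sigma)/\sigma<1 .
\]
We apply \eqref{GN} to $W^{e/p}$ and use H\"older's inequality in time to get
\[
\iint_{Q_a}b(v_+)\le CX(a)^{1-e}\int_{I_a}\Big(\int_{B^a}W\,dx\Big)^edt\le CX(a)^{1-e+\theta}.
\]
Thus for small $\alpha$ there is $\theta'<1$ with $X(a)\le C(a'-a)^{-n-p}X(a')^{\theta'}$. Iteration along $a_j=\frac74-2^{-j-2}$ gives $X(\frac32)\le C$. Now (i) follows from \eqref{higher}, and (ii) from \eqref{X} with $a=1$ and $a'=\frac32$.
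\end{proof}

The next lemma is a version of \cite[Lemma 3.2]{CDS} which is uniform in the level $\ell$. Its proof uses moving levels, as in \cite{KW,CDS}.

\begin{Lemma}\label{positivity}
There are $\delta_0,c_0\in(0,\frac12)$ and $A_0\ge1$ with the following property. Let $v$ be a supersolution of \eqref{veq} in $B_2\times(0,\delta_0)$ with $v\ge0$ there. Suppose that, for some $t_*<\delta_0$,
\[
\esssup_{0<t<\delta_0}\int_{\R^n}\frac{v_-^{p-1}}{(1+|y|)^{n+\sigma}}\,dy\le1,\qquad\int_0^{t_*}\!\!\int_{\R^n}\frac{v_+^{p-1}}{(1+|y|)^{n+\sigma}}\,dy\,dt\ge A_0 .
\]
Then $v\ge2c_0$ almost everywhere in $B_1\times(t_*,\delta_0)$.
\end{Lemma}

\begin{proof}
Let $f(t)=\int v_+^{p-1}(1+|y|)^{-n-\sigma}dy$ and $F(t)=\min\{1,A_0^{-1}\int_0^tf\}$. Define $\lambda_j(t)\in[0,1]$ by
\[
b(\lambda_j(t))=b(1)\big(F(t)-\tfrac12+2^{-j-2}\big)_+,\qquad j\ge0 .
\]
These functions are nondecreasing and absolutely continuous, and vanish near $t=0$. Put $B^j=B_{1+2^{-j}}$, $w=(\lambda_j-v)_+$, $\tilde w=(v-\lambda_j)_+$ and $Y_j=|\{v<\lambda_j\}\cap(B^j\times(0,\delta_0))|$. Let $\psi$ be a standard cutoff which equals one on $B^{j+1}$ and vanishes outside the ball halfway between $B^{j+1}$ and $B^j$.

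We use Lemma \ref{test}(b) with $\psi^p$ and approximations of $1_{(0,t)}$. The integrand $\beta(v_y-v_x)(w_x\psi_x^p-w_y\psi_y^p)$ of $-\cE$ vanishes unless $w\psi>0$ at one of the two points, say at $x$. It is then at least
\[
\begin{array}{ll}
\frac12|w_x-w_y|^p\bar\psi^p-C|\psi_x-\psi_y|^p&\text{if }y\in B^j,\ w_y>0,\\[2pt]
\frac12w_x^p\psi_x^p+\frac12\tilde w_y^{p-1}w_x\psi_x^p&\text{if }y\in B^j,\ w_y=0,\\[2pt]
\big(\tilde w_y^{p-1}-(1+(v_y)_-)^{p-1}\big)w_x\psi_x^p&\text{if }y\notin B^j.
\end{array}
\]
Moreover $\int\tilde w_y^{p-1}K(x,y,t)\,dy\ge cf(t)-C$ for $x\in B_2$. By \eqref{b2},
\[
\lambda_j'(b(\lambda_j)-b(v))_+\le Cb'(\lambda_j)\lambda_j'w\le CA_0^{-1}fw .
\]
For large $A_0$ this term is absorbed by the term $cfw$, and we obtain
\[
\esssup_{0<t<\delta_0}\int_{B^{j+1}}\Gamma(v,\lambda_j)\,dx+\int_0^{\delta_0}\|w\|^p_{W^{s,p}(B^{j+1})}\,dt\le C^{j+1}Y_j .
\]
Where $0\le v<\lambda_{j+1}$ we have $b(\lambda_j)-b(\lambda_{j+1})=2^{-j-3}b(1)$. By \eqref{b2}, both $w$ and $\Gamma(v,\lambda_j)$ are at least $C^{-j-1}$ there. Hence \eqref{Sob} gives $Y_{j+1}\le C^{j+1}Y_j^{1+\chi}$. Since $Y_0\le C\delta_0$, we get $Y_j\to0$ for small $\delta_0$. Thus $b(v)\ge b(1)/2$ in $B_1\times(t_*,\delta_0)$, and \eqref{b2} completes the proof.
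\end{proof}

\section{Proof of Theorem \ref{upper}}
By scaling we take $z_0=0$ and $r=1$ here and in Section 5. For a time interval $J$ we write
\[
\cF(\ell,J,\rho)=\int_J\int_{\R^n}\frac{(u-\ell)_+^{p-1}}{(\rho+|y|)^{n+\sigma}}\,dy\,dt .
\]
The first lemma provides balls on which Lemma \ref{energy}(i) applies, and controls their total weight.

\begin{Lemma}\label{cover}
Let $\tau,d>0$, $\rho_0=\rho(d)$ and $\omega(y)=(\rho_0+|y|)^{-n-\sigma}$. Let $V\ge0$ be a function and $\nu$ a finite measure with bounded support such that $\int V\omega\,dy\le d$ and $N_\tau(\nu)\le d$. Then there are $x_j\in B_{1/2}$ and $h_j\ge d$, $j\ge1$, such that, with $\rho_j=\rho(h_j)$, the balls $B_{\rho_j/2}(x_j)$ cover $B_{1/2}$ and
\begin{gather}
\int_{\R^n}\frac{V(y)\,dy}{(\rho_j+|y-x_j|)^{n+\sigma}}\le h_j,\qquad\nu(B_{\rho_j}(x_j))\le h_j\rho_j^n,\label{cov1}\\
\sum_jh_j\rho_j^{n+\sigma}\sup_{B_{\rho_j/2}(x_j)}\omega\le Cd .\label{cov2}
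\end{gather}
\end{Lemma}

\begin{proof}
Let $Z(x,h)=h^{-1}\int V(y)(\rho(h)+|x-y|)^{-n-\sigma}dy$. By \eqref{mono}, $h^\gamma Z(x,h)$ is nonincreasing in $h$. So $Z(x,H(x))=1$ defines a continuous function $H$, unless $V=0$, in which case we put $H=0$. Let $H_\nu(x)$ be the supremum of all $h$ for which $(x,h)$ is heavy, or zero if there is none. Put $h(x)=\max\{d,H(x),2H_\nu(x)\}$. By Vitali's lemma we can choose $x_j$ and $h_j=h(x_j)$ so that the balls $B_{\rho_j/10}(x_j)$ are disjoint and the balls $B_{\rho_j/2}(x_j)$ cover $B_{1/2}$. Then \eqref{cov1} holds.

If $|x_j|\le\rho_j$, then $h_j\le Cd$. Indeed, for $h_j=2H_\nu(x_j)$ this follows from Lemma \ref{N}(b), and for $h_j=H(x_j)$ from $1=Z(x_j,h_j)\le CZ(0,h_j)\le C(d/h_j)^\gamma$. Consequently, for every $j$,
\[
\sup_{B_{\rho_j/2}(x_j)}\omega\le C\inf_{B_{\rho_j/2}(x_j)}\omega\le C(\rho_j+|x_j|)^{-n-\sigma}.
\]
The terms of \eqref{cov2} with $h_j\le2^{n+\sigma+2}d$ therefore add up to at most $Cd\rho_0^\sigma\int\omega\,dy\le Cd$. Those with $h_j=2H_\nu(x_j)$ add up to at most $Cd$ by Lemma \ref{N}(b), applied to heavy pairs $(x_j,h_j')$ with $h_j/4<h_j'\le h_j/2$.

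For the remaining indices,
\[
2^{n+\sigma+2}d<h_j=\int_{\R^n}\frac{V(y)\,dy}{(\rho_j+|y-x_j|)^{n+\sigma}} .
\]
We discard two parts of this integral. If $\rho_0+|y|>2(\rho_0+|x_j|)$, then $|y-x_j|\ge(\rho_0+|y|)/2$. These points contribute at most $2^{n+\sigma}d\le h_j/4$. If $H(y)<\theta h_j$ with $\theta<1$, then $Z(y,h_j)\le\theta^\gamma$, and so $\int_{B_{\rho_j}(y)}V\le C\theta^\gamma h_j\rho_j^{n+\sigma}$. Summing over the cubes of a grid of diameter $\rho_j/2$ which contain such a point, we see that these points contribute at most $C\theta^\gamma h_j$. We fix $\theta$ so that this is at most $h_j/4$. With $D_j(y)=1+|y-x_j|/\rho_j$ we conclude that
\begin{equation}\label{cov3}
h_j\rho_j^{n+\sigma}\omega(x_j)\le C\int_{\{H\ge\theta h_j\}}V\omega\,D_j^{-n-\sigma}\,dy .
\end{equation}

Next we claim that $D_j(y)^{n+\sigma}\ge(H(y)/h_j)^\gamma$. We may assume that $h=H(y)>h_j$. For all $y'$,
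\[
\rho_j+|y'-x_j|\le\max\{1,\rho_jD_j(y)/\rho(h)\}\,(\rho(h)+|y'-y|).
\]
Comparing the integrals which define $h_j$ and $h$, we get $h/h_j\le(\rho_jD_j(y)/\rho(h))^{n+\sigma}$. The claim follows from \eqref{mono}.

Fix $y$ and consider the remaining indices with $2^{-i-1}<\theta h_j/H(y)\le2^{-i}$, where $i\ge0$. Their balls $B_{\rho_j/10}(x_j)$ are disjoint and have comparable radii, so $\sum D_j(y)^{-n-\sigma/2}\le C$ over this group. By the claim, $\sum D_j(y)^{-n-\sigma}\le C2^{-i\gamma\sigma/(2n+2\sigma)}$ over the group. This is summable in $i$. Hence the sum of \eqref{cov3} over $j$ is at most $C\int V\omega\le Cd$.
\end{proof}

\begin{Lemma}\label{step}
There are $\eta,\varepsilon\in(0,\frac14)$ and $A\ge1$ with the following property. Let $u$ be as in Theorem \ref{upper}, $1\le\ell\le2$, $0<d\le1$ and $\max\{\tau^{1/\sigma},\rho_\tau(d)\}\le\frac12$. Put
\[
J_0=(-\tau,-\varepsilon\tau),\quad J_1=(-\varepsilon\tau,-\varepsilon^2\tau),\quad J=(-\tau,-\varepsilon^2\tau),\quad\nu(E)=\mu((E\cap B_1)\times J).
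\]
If
\[
\cF(\ell,J_0,\rho_\tau(d))\le d,\qquad N_\tau(\nu)\le d,\qquad\int_{J_1}\int_{|y|\ge1/2}\frac{u_+^{p-1}}{|y|^{n+\sigma}}\,dy\,dt\le\eta d,
\]
then $\cF(\ell+Ad,J_1,\rho_{\varepsilon\tau}(d/2))\le d/2$.
\end{Lemma}

\begin{proof}
The constants $C$ below do not depend on $\eta,\varepsilon,A$. Let $V=\int_J(u-\ell)_+^{p-1}dt$. By \eqref{mono} there is a least $d'\ge d$ with $\cF(\ell,J,\rho(d'))\le d'$. We apply Lemma \ref{cover} with $d'$. Each ball $B_{\rho_j}(x_j)$ lies in $B_1$, and we rescale by \eqref{rescale} at $(x_j,-\tau)$ with $h=h_j$. By \eqref{cov1} and \eqref{fluxscale}, Lemma \ref{energy}(i) applies with $T=1-\varepsilon^2$ and $M=2$. Since $|J_1|\le\varepsilon\tau$, H\"older's inequality and \eqref{intrinsic} give
\[
\int_{J_1}\int_{B_{\rho_j/2}(x_j)}(u-\ell)_+^{p-1}\,dx\,dt\le C\varepsilon^{\vartheta/(p-1+\vartheta)}h_j\rho_j^{n+\sigma}.
\]
We sum by means of \eqref{cov2} and add the part outside $B_{1/2}$. If $\varepsilon$ is small in terms of $\eta$, we get $\cF(\ell,J_1,\rho(d'))\le2\eta d'$. If $d'>d$, then \eqref{mono} yields
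\[
d'=\cF(\ell,J,\rho(d'))\le(d/d')^\gamma d'+2\eta d' .
\]
Thus $d'\le2^{1/\gamma}d$ in all cases, and
\begin{equation}\label{decay}
\cF(\ell,J_1,\rho(d))\le C\eta d .
\end{equation}

It remains to pass to the smaller radius. By Lemma \ref{N}(b) there is $h=Cd\ge d'$ such that $(0,h)$ is not heavy. Also $\cF(\ell,J,\rho(h))\le h$ by \eqref{mono}. Since $k(h)\le Cd$, Lemma \ref{energy}(i) at the origin gives
\[
\int_{J_1}\int_{B_{\rho(h)/2}}(u-\ell-Ad)_+^{p-1}\,dx\,dt\le CA^{-\vartheta}d\rho(d)^{n+\sigma}.
\]
Outside $B_{\rho(h)/2}$ we have $|y|\ge c(\rho(d)+|y|)$, and we use \eqref{decay}. Hence
\[
\cF(\ell+Ad,J_1,\rho_{\varepsilon\tau}(d/2))\le C\eta d+C\varepsilon^{-(n+\sigma)/\sigma}A^{-\vartheta}d .
\]
We choose $\eta$, then $\varepsilon$, and then $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By homogeneity it suffices to find a constant $\varepsilon_0>0$ such that $\bP^\mu(0,1)+\bT(u;0,1)<\varepsilon_0$ implies $u(0)\le2$. Let $d_0=1/(8A)$, $\tau_i=2^{-\sigma}d_0\varepsilon^i$ and $I_i=(-\tau_i,-\tau_{i+1})$. Put $\nu_i(E)=\mu((E\cap B_1)\times(-\tau_i,-\tau_{i+2}))$ and
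\[
a_i=N_{\tau_i}(\nu_i)+\frac1\eta\int_{I_{i+1}}\int_{|y|\ge1/2}\frac{u_+^{p-1}}{|y|^{n+\sigma}}\,dy\,dt .
\]
There is an integer $l=l(\varepsilon)$ such that $\nu_i\le\sum_{j=0}^{l-1}\mu_{\xi2^{-j}\tau_i}$ for almost every $\xi\in(1,2)$. A pair which is heavy for a sum of $l$ measures is heavy for $l$ times one of them. So, for small $\varepsilon_0$, Lemma \ref{N}(a) gives
\[
N_{\tau_i}(\nu_i)\le\sum_{j<l}N_{\tau_i}(l\mu_{\xi2^{-j}\tau_i})\le C\varepsilon_0^{\gamma_1}\sum_{j<l}N_{\xi2^{-j}\tau_i}(\mu_{\xi2^{-j}\tau_i}/\varepsilon_0).
\]
We integrate with respect to $d\xi/\xi$ and sum over $i$. For small $\varepsilon_0$ this yields $\sum_ia_i\le C\varepsilon_0^{\gamma_1}+C\varepsilon_0\le d_0$. We may also assume that $\cF(1,I_0,\rho_{\tau_0}(d_0))\le C\varepsilon_0\le d_0$.

Define $d_{i+1}=d_i/2+a_{i+1}$, $\ell_0=1$ and $\ell_{i+1}=\ell_i+Ad_i$. Then $\sum_id_i\le4d_0$, so $\ell_i\le2$ and $d_i\to0$. Since $2^{-i}d_0\le d_i\le1$, we have $\rho_{\tau_i}(d_i)^\sigma\le\tau_i/d_i\le2^{-\sigma}$. Lemma \ref{step} and \eqref{mono} give by induction
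\[
\cF(\ell_i,I_i,\rho_{\tau_i}(d_i))\le d_i\qquad\text{for all }i\ge0 .
\]
Using \eqref{mono} with $h'=1$, we obtain $\cF(2,I_i,\tau_i^{1/\sigma})\le d_i^\gamma$. Let $k>2$ and $\tau_{i+1}<\rho^\sigma\le\tau_i$. For every $m\in\mathbb N$,
\[
\frac{|\{u>k\}\cap U^-(0,\rho)|}{|U^-(0,\rho)|}\le\varepsilon^m+\frac C{(k-2)^{p-1}}\sum_{j=i}^{i+m}d_j^\gamma .
\]
Letting $\rho\to0$ and then $m\to\infty$, we get $u(0)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{delta}]
Let $z\in U^-(0,\frac12)$ and $0<\varepsilon\le r'$. The weight in $\bT(u;z,\varepsilon)$ has integral at most $C$ and is bounded by $\varepsilon^{-n-\sigma}$. H\"older's inequality, inside and outside $B_1$, gives
\[
\bT(u;z,\varepsilon)\le C\Big(\varepsilon^{-n-\sigma}\fint_{U^-(0,1)}u_+^q\Big)^{\frac{p-1}q}+C\varepsilon^{\sigma/m'}\Tail_m(u;0,1)^{p-1}.
\]
The estimate follows from Theorem \ref{upper} with radius $\varepsilon=c\delta^{(p-1)m'/\sigma}$.

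For optimality let $K=|x-y|^{-n-\sigma}$. Take $0\le\phi\le1$ with compact support, $\phi(0)=1$ and $\cL\phi$ bounded. Any such $C^2$ function will do for $p\ge2$, and one for $p<2$ is given in Step 1 of Section 6. If $C_1$ is large, then for all small $\varepsilon$
\[
u=\varepsilon^{\frac\sigma{p-1}}(1+\varepsilon^{-\sigma}t)_+^{\frac p{p-1}}\phi(x/\varepsilon)+C_11_{\{|x|>2,\ t>-\varepsilon^\sigma\}}
\]
is a subsolution with $\mu=0$ in $B_{3/2}\times(-1,0)$. Its supremum in $U^-(0,\frac12)$ is $\varepsilon^{\sigma/(p-1)}$. Its $L^q$ mean is of order $\varepsilon^{\sigma/(p-1)+(n+\sigma)/q}$ and its tail is of order $\varepsilon^{\sigma/(m(p-1))}$. The choice $\delta=c\varepsilon^{\sigma/(m'(p-1))}$ shows that the power cannot be improved.
\end{proof}

\section{The lower bound for supersolutions}
Let $u$ be as in Theorem \ref{lower} with $R=\max\{4,2\delta_0^{-1/\sigma}\}$. The next lemma shows that the mass in one time strip raises $u$ near the origin up to time zero. The function $z$ in it measures how far $u$ may lie below the current level.

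\begin{Lemma}\label{raise}
There are $\eta\in(0,1)$ and $A_1\ge1$ with the following property. Let $\ell\ge0$, $d>0$, $L=\ell+d$, $0<\tau\le1$ and $\rho_0=\rho_\tau(d/L)\le1$. Suppose that $u(y,t)\ge\ell-z(|y|)$ in $\R^n\times(-\tau,0)$, where $z\ge0$ is nondecreasing, and that
\begin{equation}\label{raisehyp}
\tau\int_{\R^n}\frac{z(|y|)^{p-1}}{|y|^{n+\sigma}}\,dy\le\eta\,dL^{p-2},\qquad N_\tau\Big(\frac{\mu_\tau}{A_1L^{p-1}}\Big)\ge A_1\frac dL .
\end{equation}
Then $u\ge\ell+c_0d$ almost everywhere in $B_{\rho_0}\times(-\tau/4,0)$.
\end{Lemma}

\begin{proof}
By homogeneity let $L=1$. Since $z$ is nondecreasing, \eqref{raisehyp} gives $z(\rho)^{p-1}\le C\eta d\rho^\sigma/\tau$ for all $\rho>0$. By \eqref{intrinsic},
\begin{equation}\label{zsmall}
z(a\rho(h))^{p-1}\le C\eta a^\sigma k(h)^{p-1}\qquad\text{for }h\ge d,\ a>0 .
\end{equation}
Put $\cF=\cF(\ell,(-\tau,-\tau/4),\rho_0)$ and $A_2=A_0\delta_0^{-(n+\sigma)/\sigma}$.

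\textbf{Case 1: $\cF\ge A_2d$.} Let $\rho=\delta_0^{-1/\sigma}\rho_0$. For small $\eta$, \eqref{zsmall} gives $z(2\rho)\le c_0d$. We rescale at $(0,-\tau)$ with time scale $\tau/\delta_0$, with $h=d$ and with the level $\ell'=(\ell-z(2\rho))_+$. Then $v\ge0$ in $B_2\times(0,\delta_0)$. The first quantity in Lemma \ref{positivity} is at most $\eta/\delta_0\le1$. The second, with $t_*=3\delta_0/4$, is at least $A_0$ by \eqref{fluxscale}. Hence $u\ge\ell'+2c_0d\ge\ell+c_0d$ in $B_\rho\times(-\tau/4,0)$.

\textbf{Case 2: $\cF<A_2d$.} We show that this contradicts \eqref{raisehyp} if $A_1$ is large. The constants $C$ do not depend on $A_1$. Let $(y_j,h_j)$, $j\ge1$, be the pairs of Lemma \ref{N}(c) for $\mu_\tau/A_1$, and write $\rho_j=\rho(h_j)$ and $k_j=k(h_j)$. Then $\rho_j\le1$ and $B_{2\rho_j}(y_j)\subset B_4$. Call $j$ good if $z(4|y_j|+4\rho_j)\le k_j/2$, and bad otherwise.

For small $\eta$, \eqref{zsmall} shows that a bad index has $|y_j|>2\rho_j$. Thus $k_j\le2z(12|y|)$ on $B_{\rho_j}(y_j)$, and \eqref{intrinsic} gives
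\[
\sum_{\text{bad}}\fm(y_j,h_j)\le\sum_{\text{bad}}\frac{\tau k_j^{p-1}\rho_j^n}{|y_j|^{n+\sigma}}\le C\tau\int_{\R^n}\frac{z(12|y|)^{p-1}}{|y|^{n+\sigma}}\,dy\le Cd .
\]
For a good index we claim that
\begin{equation}\label{good}
\int_{-\tau}^{-\tau/4}\int_{B_{2\rho_j}(y_j)}(u-\ell)_+^{p-1}\,dx\,dt\ge h_j\rho_j^{n+\sigma}.
\end{equation}
Rescale at $(y_j,-\tau)$ with $h=h_j$ and the level $(\ell-k_j/2)_+$, which is admissible because $k_j\ge d$. The function $u$ is at least this level for $|y|\le4|y_j|+4\rho_j$. Elsewhere $|y-y_j|\ge|y|/2$, so the integral of $v_-^{p-1}$ in \eqref{fluxscale} is at most $C\eta d/h_j\le C$. If \eqref{good} failed, Lemma \ref{energy}(ii) would apply with $T=\frac34$ and $M=C$. It would give $\mu_\tau(B_{\rho_j}(y_j))\le Ch_j\rho_j^n$. For $A_1\ge C$ this is impossible, since the pair is heavy.

Summing \eqref{good} over the disjoint balls, we find
\[
\sum_{\text{good}}\frac{h_j\rho_j^{n+\sigma}}{(\rho_0+\rho_j+|y_j|)^{n+\sigma}}\le C\cF\le Cd .
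\]
If $j$ is good and $\rho_j+|y_j|\le\rho_0$, this gives $h_j\rho_j^{n+\sigma}\le Cd\rho_0^{n+\sigma}$. Then $h_j\le Cd$ by \eqref{mono}, and so $\rho_j\approx\rho_0$. We may therefore omit $\rho_0$ from the denominators. Lemma \ref{N}(c) now yields $N_\tau(\mu_\tau/A_1)\le Cd$, which is a contradiction for $A_1>C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By homogeneity it suffices to bound both terms by a constant when $u(0)\le1$.

\textbf{Estimate of $\bT$:} Rescale $c_0u$ at $(0,-1)$ with $\ell=0$, $h=1$ and time scale $1/\delta_0$. If $c_0^{p-1}\bT(u;0,1)>A_2$, Lemma \ref{positivity} gives $u\ge2$ in a backward cylinder at the origin. This contradicts $u(0)\le1$.

\textbf{Estimate of $\bP^\mu$:} Let $\varepsilon\le\frac14$ be a small constant and $\lambda$ a large one. Fix $\tau_0\in(\varepsilon,1)$ and put
\[
\tau_i=\varepsilon^i\tau_0,\qquad a_i=\min\{N_{\tau_i}(\mu_{\tau_i}/\lambda),\,2/c_0\}.
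\]
Call $i$ active if $2^ia_i\ge1$ and $2^ia_i\ge2^ja_j$ for all $j<i$. If $a_i\ge2^{-i}$, then an index $j\le i$ which maximizes $2^ja_j$ is active, and $a_i\le2^{j-i}a_j$. Hence
\begin{equation}\label{active}
\sum_ia_i\le2+2\sum_{i\text{ active}}a_i .
\end{equation}
Let $\kappa=\min\{1,(p-1)\gamma_1\}\le p-1$ and $\ell_0=0$. If $i$ is not active, put $\ell_{i+1}=\ell_i$. If $i$ is active, put
\[
L_i=(\ell_i^\kappa+a_i)^{1/\kappa},\qquad d_i=L_i-\ell_i,\qquad\ell_{i+1}=\ell_i+c_0d_i,\qquad r_i=\rho_{\tau_i}(d_i/L_i).
\]
By concavity,
\begin{equation}\label{concave}
\ell_{i+1}^\kappa\ge\ell_i^\kappa+c_0a_i,\qquad\kappa d_iL_i^{\kappa-1}\le a_i\le d_iL_i^{\kappa-1}.
\end{equation}
We prove by induction that $u\ge\ell_{i+1}$ in $B_{r_i}\times(-\tau_i/4,0)$ for every active $i$. This implies $\ell_{i+1}\le u(0)\le1$.

Assume the assertion for all active $j<i$. Then $\ell_i\le1$ and $L_i\le C$. Moreover $u(y,t)\ge\ell_i-z(|y|)$ in $\R^n\times(-\tau_i,0)$, where $z=\sum_jc_0d_j1_{[r_j,\infty)}$ and the sum runs over the active $j<i$. We check the hypotheses of Lemma \ref{raise}.

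First, $d_i/L_i\ge a_iL_i^{-\kappa}\ge c2^{-i}$. Thus $r_i^\sigma\le C(2\varepsilon)^i\le1$ for $i\ge1$ and small $\varepsilon$. For $i=0$ we have $d_0=L_0$ and $r_0^\sigma=\tau_0\le1$.

Second, $a_j\le2^{i-j}a_i$ and $\ell_j\le\ell_i$ give $L_j^\kappa\le2^{i-j}L_i^\kappa$. Since $d_jL_j^{p-2}\approx a_jL_j^{p-1-\kappa}$, it follows that $d_jL_j^{p-2}\le C^{i-j}d_iL_i^{p-2}$. Using $z\le\max_j2^{i-j}d_j1_{[r_j,\infty)}$, we obtain for small $\varepsilon$
\[
\tau_i\int_{\R^n}\frac{z(|y|)^{p-1}}{|y|^{n+\sigma}}\,dy\le C\sum_j(2^{p-1}\varepsilon)^{i-j}d_jL_j^{p-2}\le\eta\,d_iL_i^{p-2}.
\]

Third, Lemma \ref{N}(a), the bound $L_i\le C$ and \eqref{concave} give for large $\lambda$
\[
N_{\tau_i}\Big(\frac{\mu_{\tau_i}}{A_1L_i^{p-1}}\Big)\ge c\lambda^{\gamma_1}L_i^{-(p-1)\gamma_1}a_i\ge c\lambda^{\gamma_1}L_i^{-\kappa}a_i\ge A_1\frac{d_i}{L_i}.
\]
So Lemma \ref{raise} completes the induction.

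By \eqref{concave}, the sum of the active $a_i$ is at most $1/c_0$. In particular no $a_i$ equals $2/c_0$, since some active index would then have this value too. Thus \eqref{active} gives $\sum_iN_{\tau_i}(\mu_{\tau_i}/\lambda)\le2+2/c_0$. Integrating over $(\varepsilon,1)$ with respect to $d\tau_0/\tau_0$, we get $\int_0^1N_\tau(\mu_\tau/\lambda)\,d\tau/\tau\le C$. One more application of Lemma \ref{N}(a) shows that $\bP^\mu(0,1)\le C$.
\end{proof}

\section{Proof of Theorem \ref{failure}}
Let $K=|x-y|^{-n-\sigma}$ and $(p-1)(n+\sigma)\le n$. Then $p<2$, and the numbers
\[
\alpha=\frac\sigma{2-p},\qquad D=n-(p-1)\alpha
\]
satisfy $0\le D<n$ and $n+\sigma-D=\alpha$. We write $\cH u=\partial_t\beta(u)+\cL u$. We construct a source near a Cantor set of dimension $D$ whose effect at the origin hardly changes when the source is multiplied by a large number. We then repeat it on many scales. The separation of variables in Step 3 is that of the very singular solutions in \cite{Va}.

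\textbf{Step 1: A cutoff function.} Let $\phi$ be radial with $\phi=1$ on $B_1$ and $\phi=0$ outside $B_2$, and with radial derivative $-c((|x|-1)(2-|x|))^{1/(p-1)}$ in between. Then $\phi\in C^2$ and $|D^2\phi|\le C|\nabla\phi|^{2-p}$, so $|\nabla\phi|^{p-1}$ is Lipschitz. Let $\xi=\nabla\phi(x)$ and
\[
\Delta(y)=|\beta(\phi(x+y)-\phi(x))-\beta(\xi\cdot y)| .
\]
If $|\xi|^{p-1}\le|y|$, both terms are at most $C|y|^p$. Otherwise $|D^2\phi|\le C|\xi|^{2-p}$ on the segment from $x$ to $x+y$. The inequality $|\beta(a+a')-\beta(a)|\le C|a|^{p-2}|a'|$ then gives $\Delta(y)\le C|y|^p|\frac\xi{|\xi|}\cdot\frac y{|y|}|^{p-2}$. Hence $\int_{B_1}\Delta(y)|y|^{-n-\sigma}dy\le C$.

Since $\beta(\xi\cdot y)$ is odd in $y$, the truncated integrals which define $\cL\phi$ are uniformly bounded and converge. The functions below inherit this property. By dominated convergence, pointwise inequalities for them imply the weak ones.

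\textbf{Step 2: Two profiles.} Fix a small $\theta>0$ such that $\theta^{-D}$ is an integer and $B_1\setminus B_{1/2}$ contains $\theta^{-D}$ disjoint balls of radius $4\theta$. This is possible because $D<n$. The concentric balls of radius $\theta$ are the children of $B_1$. Repeating the construction in each child, we get families $\mathcal Q_k$ of $\theta^{-kD}$ balls of radius $\theta^k$. For $Q=B_{\theta^k}(x_Q)$ let $\phi_Q(x)=\phi((x-x_Q)/\theta^k)$. For a large integer $m$ and $A\in\{1,m\}$ put
\[
H_k=\theta^{-k\alpha}(m-k+A)^{\frac1{2-p}},\qquad\Theta_A=\sum_{k=0}^mH_k\sum_{Q\in\mathcal Q_k}\phi_Q .
\]
We take $\theta$ so small that $2H_k\le H_{k+1}\le\theta^{-\alpha}H_k$. From now on constants may depend on $\theta$, but not on $m$.

For $x\in B_3$ let $k=k(x)\le m$ be the largest index such that $x\in3Q$ for some $Q\in\mathcal Q_k$. Then $\Theta_A(x)\le2H_k$, and $\Theta_A(x)\ge H_{k-1}$ if $k\ge1$. On $B_{\theta^{k+1}}(x)$ the function $\Theta_A-H_k\phi_Q$ is constant. We use Step 1 in this ball, and $|\beta(a-a')+\beta(a')|\le2|a|^{p-1}$ outside it. With
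\[
\mathcal J(x)=\int_{|y-x|>\theta^{k+1}}\frac{\Theta_A(y)^{p-1}}{|x-y|^{n+\sigma}}\,dy
\]
this gives
\begin{equation}\label{LTheta}
|\cL\Theta_A(x)+\mathcal J(x)|\le CH_k^{p-1}\theta^{-k\sigma}=\frac{CH_k}{m-k+A}.
\end{equation}
A ball $Q_i\in\mathcal Q_i$ has $\theta^{(i-j)D}$ descendants in $\mathcal Q_j$. Therefore
\[
\int_{4Q_i}\Theta_A^{p-1}\,dy\le C\theta^{iD}\sum_{j=i}^m(m-j+A)^{\frac{p-1}{2-p}}\le C\theta^{i(n+\sigma)}H_i .
\]
If $Q_0\supset\dots\supset Q_k=Q$ are the ancestors of $Q$, then $|x-y|\ge\theta^{i+1}$ on $4Q_i\setminus4Q_{i+1}$. Thus $\mathcal J(x)\le C\sum_{i\le k}H_i\le CH_k$.

For a lower bound let $A=1$ and $k<m$. The balls $\frac12Q'$, where $Q'\in\mathcal Q_j$ is a descendant of $Q$ and $k<j\le m$, are disjoint. Their points lie at distance between $\theta^{k+1}$ and $4\theta^k$ from $x$, and $\Theta_1\ge H_j$ on $\frac12Q'$. Hence
\[
\mathcal J(x)\ge c\theta^{-k\alpha}\sum_{j=k+1}^m(m-j+1)^{\frac{p-1}{2-p}}\ge cH_k .
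\]
By \eqref{LTheta} there is a constant $k_0$ such that $\cL\Theta_1(x)\le-cH_k$ whenever $k\le m-k_0$. Outside $B_3$ we have $\Theta_A=0$ and $-CH_0\le\cL\Theta_A\le0$.

Let $m>k_0$, $S=m^{1/(2-p)}$ and $f=\theta^{-m\alpha}1_{\{x\in B_3:\,k(x)>m-k_0\}}$. We have shown that, on $\R^n$,
\begin{equation}\label{profiles}
\cL\Theta_1\le-c\Theta_1+Cf,\qquad\cL\Theta_m\ge-C\Theta_m-CS,\qquad\Theta_m\ge cSf .
\end{equation}
Both profiles vanish outside $B_2$. On $B_{1/2}$ they are constant and comparable to $S$.

\textbf{Step 3: One scale.} For $t\le0$ let $\zeta(t)=(t+\varepsilon)_+^{1/(2-p)}$, $\psi^-=c_1\zeta\Theta_1$ and $\psi^+=C_1\zeta\Theta_m$. Here $c_1$ is a small constant and $C_1$ a large one. After fixing them, we take $\varepsilon\in(0,1)$ so small, depending on $m$, that $\psi^\pm\le1$ and $\omega:=\zeta(0)S\le1$. Since $\zeta'=\zeta^{p-1}/(2-p)$, \eqref{profiles} gives
\begin{align*}
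\cH(1+\psi^-)&\le\zeta^{p-1}\big((Cc_1-cc_1^{p-1})\Theta_1+Cc_1^{p-1}f\big),\\
\cH(1+\psi^+)&\ge\zeta^{p-1}\big((cC_1-CC_1^{p-1})\Theta_m-CC_1^{p-1}S\big).
\end{align*}
As $p-1<1$, we can choose $c_1$ and $C_1$, independently of $m$, so that
\begin{equation}\label{block}
\cH(1+\psi^-)\le\zeta^{p-1}f,\qquad\cH(1+\psi^+)\ge S\zeta^{p-1}f-CS\zeta^{p-1}.
\end{equation}
Moreover $\psi^\pm(0,0)\approx\omega$ and $\int_{-\varepsilon}^0S\zeta^{p-1}dt=(2-p)\omega$.

\textbf{Step 4: Many scales.} Let $T\ge1$ and $J=\lceil T/\omega\rceil$. For radii $r_0=1$ and $r_j<r_{j-1}/8$ put
\[
\psi_j^\pm(x,t)=\psi^\pm(x/r_j,t/r_j^\sigma),\qquad U_0^\pm=1,\qquad U_j^\pm=U_{j-1}^\pm(1+\psi_j^\pm),\qquad1\le j\le J .
\]
We omit the signs for a moment. On $B_{r_{j-1}/2}$ the function $U_{j-1}$ equals a Lipschitz function $\ell(t)$ with $1\le\ell\le e^{CT}$. Thus $U_j=U_{j-1}+\ell\psi_j$ and $U_j^{p-1}=U_{j-1}^{p-1}+\ell^{p-1}((1+\psi_j)^{p-1}-1)$. If $|x-y|<r_{j-1}/4$, then at least one of $U_{j-1}$ and $\psi_j$ takes the same value at $x$ and $y$. Hence
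\[
\cH U_j=\cH U_{j-1}+\ell^{p-1}\cH(1+\psi_j)+\mathcal R_j,
\]
where $\mathcal R_j$ is bounded independently of $r_j$ and vanishes for $t\le-r_j^\sigma$. We choose the radii one after another so small that $\sum_j|\mathcal R_j^\pm|\le g(t)$, where $g$ is bounded and $\int_{-1}^0g\,dt\le1/S$.

Let $U^\pm=U_J^\pm$ and $F=\sum_jr_j^{-\sigma}\zeta(t/r_j^\sigma)^{p-1}f(x/r_j)$. By \eqref{block} there is $C_T$, independent of $m$, such that
\[
\cH U^-\le C_TF+g,\qquad\cH U^+\ge SF-g^+,\qquad U^+(0,0)\le C_T,\qquad U^-(0,0)\ge e^{cT}.
\]
Here $g^+=g^+(t)\ge0$ is bounded and $\int_{-1}^0g^+dt\le C_T$. Put $\mu=(C_TF+g)\,dx\,dt$ and
\[
G(t)=\Big(\frac{C_T}S+\int_{-1}^tg\Big)\exp\Big(\int_{-1}^tg^+\Big),\qquad u_1=U^-,\qquad u_2=G^{\frac1{p-1}}U^+ .
\]
Then $u_1$ is a subsolution. Since $U^+\ge1$, $G'\ge Gg^++g$ and $SG\ge C_T$, we have
\[
\cH u_2=G'(U^+)^{p-1}+G\,\cH U^+\ge C_TF+g .
\]
So $u_2$ is a supersolution. Given $T$, we take $m$ so large that $u_2(0,0)\le1$, which is possible because $G(0)\le(C_T+1)e^{C_T}/S$. Finally $u_1\le2^J$, and $u_1=1$ outside $B_{2r_1}$. Hence $\bT(u_1;0,1)\le C(n,p,s)$ if $r_1$ was chosen small enough. We multiply $u_1$ and $u_2$ by a small constant $c(n,p,s)$, multiply $\mu$ by $c^{p-1}$, and take $T$ large. \qed

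\section{Appendix}
We prove Lemma \ref{N}. Let $\pi_\rho$ be the measure with density $\rho^\sigma(\rho+|y|)^{-n-\sigma}$. Its total mass does not depend on $\rho$. For $\bar\rho\ge\rho$,
\begin{equation}\label{pi}
\pi_\rho(B_{4\bar\rho}(y))\le C\Big(\frac{\bar\rho}{\bar\rho+|y|}\Big)^{n+\sigma},\qquad\pi_\rho(B_{\rho/2}(y))\ge c\Big(\frac\rho{\rho+|y|}\Big)^{n+\sigma}.
\end{equation}
Now let $\rho,\rho'>0$ and $\bar\rho=\max\{\rho,\rho'\}$. A ball $B_\rho(y)$ is covered by $C(\bar\rho/\rho')^n$ balls of radius $\rho'/2$ centred in it. So there is $y'\in B_\rho(y)$ such that
\begin{equation}\label{pigeon}
\nu(B_{\rho'}(x))\ge c_n(\rho'/\bar\rho)^n\nu(B_\rho(y))\qquad\text{for all }x\in B_{\rho'/2}(y').
\end{equation}

\textbf{Proof of (a).} Let $A=cL^{\gamma_1/\gamma}$ with a small $c=c(D)$. Then $A\ge1$ for $L\ge C(D)$. Fix $h$ and let $\rho=\rho_\tau(h)$ and $\rho'=\rho_{\tau'}(Ah)$. We have
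\[
(\bar\rho/\rho)^n\le CA^{n(p-2)_+/\sigma},\qquad(\bar\rho/\rho')^{n+\sigma}\le CA^{1-\gamma}.
\]
Let $E=E_h(\nu/L)$, taken with $\tau$, and $E'=E_{Ah}(\nu)$, taken with $\tau'$. For $y\in E$ the right-hand side of \eqref{pigeon} exceeds $c_nL(\rho/\bar\rho)^nh(\rho')^n\ge Ah(\rho')^n$. Thus $B_{\rho'/2}(y')\subset E'$. Choose a maximal $4\bar\rho$-separated set of points $y_j\in E$. The corresponding balls $B_{\rho'/2}(y_j')$ are disjoint, so \eqref{pi} gives
\[
\pi_\rho(E)\le C\sum_j\Big(\frac{\bar\rho}{\bar\rho+|y_j|}\Big)^{n+\sigma}\le CA^{1-\gamma}\pi_{\rho'}(E').
\]
Integration in $h$ yields $N_\tau(\nu/L)\le CA^{-\gamma}N_{\tau'}(\nu)$.

\textbf{Proof of (b).} Fix $\theta\in(0,1)$ with $\theta^\gamma\le c_n$. Given $h$, consider the indices $j$ with $\theta h_j/2<h<\theta h_j$. We apply \eqref{pigeon} to $y_j$ with $\rho=\rho(h_j)$ and $\rho'=\rho(h)$. By \eqref{mono}, $(\bar\rho/\rho)^n\le(h_j/h)^{1-\gamma}$. So the right-hand side of \eqref{pigeon} exceeds $c_n(h_j/h)^\gamma h(\rho')^n\ge h(\rho')^n$, and $B_{\rho'/2}(y_j')\subset E_h(\nu)$. These balls have bounded overlap, because the radii $\rho(h_j)$ are comparable to $\rho'$. By \eqref{pi},
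\[
\sum_{\theta h_j/2<h<\theta h_j}\frac{\fm(y_j,h_j)}{h_j}\le C\pi_{\rho(h)}(E_h(\nu)).
\]
Integration in $h$ gives the claim.

\textbf{Proof of (c).} We select the pairs successively. At each stage consider the heavy pairs $(y,h)$ with $h>d$ for which $B_{2\rho(h)}(y)$ misses the doubled balls already selected. Among them we pick one for which $h$ is at least half of its supremum. The centres lie in a bounded set and the radii are bounded below, so the process stops.

Let $(y,h)$ be heavy with $h>d$, and let $j$ be the first index for which $B_{2\rho(h_j)}(y_j)$ meets $B_{2\rho(h)}(y)$. Then $h\le2h_j$ and $y\in B_{4\bar\rho}(y_j)$, where $\bar\rho=\max\{\rho(h),\rho(h_j)\}$. By \eqref{pi} and \eqref{mono},
\[
\pi_{\rho(h)}(B_{4\bar\rho}(y_j))\le C\Big(\frac{h_j}h\Big)^{1-\gamma}\frac{\fm(y_j,h_j)}{h_j}.
\]
Since $\gamma>0$, the integral of the right-hand side over $0<h<2h_j$ is at most $C\fm(y_j,h_j)$. The values $h\le d$ contribute at most $Cd$ to $N_\tau(\nu)$. \qed

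\end{document}
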